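\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

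\begin{document}

\title[Kernel Feature Selection without Spurious Stationary Points]{Kernel Feature Selection without Spurious Stationary Points---The Logarithm of the Laplace Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kernel feature selection learns one weight per coordinate by descending a nonconvex objective. With the Laplace kernel, this is known to detect main effects. The existing guarantees for interactions either freeze weights between rounds or assume that the interaction partners already have large weights. We show that this reflects a real defect: for an explicit hierarchical signal, the kernel ridge objective has a local minimum that misses a relevant variable, for every small ridge and every $\ell_1$ penalty. We then remove the defect by minimizing $-y^\top\log(I+K_\beta)y$, where $K_\beta$ is the Laplace Gram matrix. This objective has no tuning parameter. Suppose that the relevant variables are independent of each other and of the rest, and that the regression function is any bounded sparse function with leap $k$. Then \emph{every} stationary point gives substantial weight to \emph{every} relevant variable once $n\gtrsim p^{k-1}$, up to logarithmic factors. We prove that the exponent $k-1$ is exact for this objective. For signals that satisfy a staircase condition, the conclusion holds with no independence assumption and with $n\sim\log p$, up to powers of $\log n$. A leave-one-out comparison at any stationary point then returns exactly the relevant variables.
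\end{abstract}

\maketitle

\section{Introduction}

A regression function of many variables often depends on only a few of them. Those few may act separately, in pairs, or only in large groups, and the analyst rarely knows which. Kernel feature selection treats all of these cases with one model \cite{GC02,CSWJ17}. It gives each of the $p$ coordinates a weight $\beta_l\ge0$ and learns the weights by gradient descent. For the Laplace kernel, the usual objective is the value of a kernel ridge regression:
\begin{equation}\label{eq:ridge}
J_n(\beta;t)=\min_{f\in\cH_\beta}\ \Eh(Y-f(X))^2+t\norm{f}_\beta^2,
\qquad K_\beta(x,x')=e^{-\sum_l\beta_l|x_l-x_l'|}.
\end{equation}
Here $\cH_\beta$ is the reproducing kernel Hilbert space (RKHS) of $K_\beta$. The objective is not convex in $\beta$, so the practical question is which variables are found at its \emph{stationary points}. Two lines of work address this question.

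\begin{enumerate}
\item \emph{The landscape of the ridge objective.} Ruan, Liu and Jordan \cite{RLJ21} showed that the gradient of \eqref{eq:ridge} responds to every nonlinear main effect, whereas with the Gaussian kernel it responds only to linear ones. They deduced that gradient descent recovers main effects from $n\sim\log p$ samples. For hierarchical interactions they run several rounds and freeze the selected weights after each round. Their later population analysis \cite{RLJ25} recovers an interaction at a stationary point \emph{provided} that the weights of its partners are bounded away from zero. These results, and the self-penalization theory of \cite{JLR21}, take the noise variables to be independent, or nearly independent, of the signal. Pure interactions are not covered, although a related multi-round method detects them when $n$ is a large enough power of $p$ \cite{LR20}.

\item \emph{The leap.} Abbe, Boix-Adser\`a and Misiakiewicz \cite{ABM22,ABM23} observed that gradient methods learn a sparse function one group of variables at a time. The \emph{leap} $k$ is the size of the largest group that must be found at once. Algorithms that use correlational statistical queries need work of order $p^k$ \cite{ABM23,JMS24}. For kernels, the strongest result we know is due to Zhu, Davis, Drusvyatskiy and Fazel \cite{ZDDF25}. Their iterative reweighting scheme, which is related to recursive feature machines \cite{RBPB24}, learns sparse polynomials of independent inputs from $p^{k-1+\delta}$ samples for any fixed $\delta>0$. It uses a prescribed initialization and fresh data in each iteration, and it is not a statement about the stationary points of an objective.
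\end{enumerate}

This leaves a basic question open. \emph{Is there a kernel objective all of whose stationary points find all relevant variables, whatever their interactions?} We show that the ridge objective is not one, and that its average over the ridge path is. Let $y\in\R^n$ be the vector of responses, and write $K_\beta$ also for the $n\times n$ Gram matrix. We study
\begin{equation}\label{eq:log}
\begin{split}
\mathop{\rm minimize}_{\beta\in\cB}\quad&F_n(\beta)=-\frac1n\,y^\top\log(I+K_\beta)\,y,\\
\text{where}\quad&\cB=\{\beta\in\R^p:\ \beta_l\ge 1/p\text{ for all }l,\ \norm{\beta}_1\le2\},
\end{split}
\end{equation}
and $\log$ is the matrix logarithm. The gradient of $F_n$ is $\int_{1/n}^\infty\nabla_\beta J_n(\beta;t)\,dt/t$. It costs one eigendecomposition to compute. The floor $1/p$ plays the role of the safeguard in \cite{ZDDF25}. Logarithms of kernel matrices have been used to define divergences and entropies \cite{KSD09,Bac23}; we have not seen \eqref{eq:log} used for feature selection.

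\begin{example}\label{ex:intro}
Let $X_0$ be uniform on $[0,1]$ and let $X_1,\dots,X_8$ be uniform on $\{0,1\}$, all independent. Put $\chi_j=2X_j-1$ and
\[
Y=\tfrac19\big\{\sign(X_0-\tfrac12)+\chi_1+\dots+\chi_7+\chi_1\chi_2\cdots\chi_8\big\}.
\]
This signal is hierarchical: once the main effects are known, $X_8$ has a conditional main effect.
\begin{itemize}
\item For every small ridge and every $\ell_1$ penalty, the population ridge objective has a local minimum with $\beta_8=0$.
\item For large $n$, every stationary point of \eqref{eq:log} has $\beta_j\ge c/\log n$ for all $0\le j\le8$. This remains true after adding $\exp(n^{0.99})$ noise variables that are independent of these nine.
\end{itemize}
\end{example}

The reason for the difference can be seen on the uniform cube $\{0,1\}^p$. There the characters $\chi_B=\prod_{l\in B}\chi_l$ are eigenfunctions of the Laplace kernel, with eigenvalues
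\begin{equation}\label{eq:eig}
w_B=\prod_{l\in B}q_l\prod_{l\notin B}(1-q_l),\qquad q_l=\tfrac12(1-e^{-\beta_l}).
\end{equation}
For $Y=\sum_Bc_B\chi_B$, the population ridge objective is $\sum_Bc_B^2\,t/(t+w_B)$, which couples all coordinates. The population form of \eqref{eq:log}, with the regularization removed, is
\[
-\sum_Bc_B^2\log w_B=-\sum_l\big\{I_l\log q_l+(\E Y^2-I_l)\log(1-q_l)\big\},\qquad I_l=\sum_{B\ni l}c_B^2 .
\]
The logarithm turns the product into a sum. Each summand is convex in $q_l$ and is smallest at $q_l=I_l/\E Y^2$. So a variable is weighted by its share of the variance, whatever the other variables do. Our proofs show that enough of this survives in finite samples, for continuous features, and under dependence.

Section~\ref{sec:partitions} writes the Laplace kernel as an average of random partitions. Section~\ref{sec:why} establishes the failure of the ridge objective and analyzes the gradient of $F_n$. Section~\ref{sec:guarantees} contains the statistical results, which hold simultaneously for all stationary points of \eqref{eq:log}.
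\begin{itemize}
\item If the relevant variables are independent of each other and of the rest, every bounded sparse signal with leap $k$ is recovered from $p^{k-1}$ samples, up to logarithmic factors (Theorem~\ref{thm:leap}). Neither $k$ nor the sparsity is an input.
\item With $n\le p^{k-1}$ samples, an uninformative local minimum can exist (Theorem~\ref{thm:sharp}).
\item Staircase signals are recovered from about $\log p$ samples with no independence assumption on the covariates (Theorem~\ref{thm:dep}).
\item The weights yield a consistent predictor and the exact set of relevant variables (Theorem~\ref{thm:select}).
\end{itemize}

\subsection{Notation}
The data are $n\ge2$ independent copies of $(X,Y)$, where $X\in[0,1]^p$, $p\ge2$ and $|Y|\le1$. We write $\Eh$ for the empirical average and $\ip{u}{v}=u^\top v/n$ for $u,v\in\R^n$. For $B\subseteq[p]$ we put $\beta^B=\prod_{l\in B}\beta_l$. The vector $X_{-l}$ omits coordinate $l$, and $[f]$ is $f$ clipped to $[-1,1]$. For kernels, $K\succeq K'$ means that $K-K'$ is positive semidefinite. Throughout,
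\[
\Lambda=66+\log n,\qquad \eps=\sqrt{\log(np)/n}.
\]
The constants $C,c>0$ are universal unless stated otherwise.

\section{The Laplace Kernel as an Average of Partitions}\label{sec:partitions}

Let $\Pi$ be a Poisson process on $[p]\times[0,1]$ with intensity $\beta_l$ on the $l$th line. A point $(l,u)\in\Pi$ is a \emph{cut}, which separates $\{x_l\le u\}$ from $\{x_l>u\}$. Let $N_l$ be the number of cuts on line $l$, and let $N=\sum_lN_l$. Let $K_\Pi(x,x')$ be the indicator that no cut separates $x$ from $x'$. This is a positive semidefinite kernel. Finally, define
\[
T_l(x,x')=1-|x_l-x_l'|,\qquad T_B=\prod_{l\in B}T_l .
\]
Thus $T_l$ is the probability that one uniform cut on line $l$ does not separate the two points. Representations of this kind underlie random binning \cite{RR07} and the Mondrian kernel \cite{BLG16}.

\begin{lemma}\label{lem:poisson}
For all $\beta\ge0$, $l\in[p]$ and $B\subseteq[p]$,
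\[
\E K_\Pi=K_\beta,\qquad \E[N_lK_\Pi]=\beta_lK_\beta T_l,\qquad K_\beta\succeq e^{-\norm{\beta}_1}\beta^BT_B .
\]
\end{lemma}

\begin{proof}
The number of cuts separating $x$ from $x'$ is Poisson with mean $\sum_l\beta_l|x_l-x'_l|$. This gives the first identity. Given that no cut separates the points, $N_l$ is Poisson with mean $\beta_lT_l(x,x')$. This gives the second. For the third, restrict $\E K_\Pi$ to the event that there is one cut on each line in $B$ and no other cut. The event has probability $e^{-\norm{\beta}_1}\beta^B$, and given the event, $K_\Pi$ has mean $T_B$.
\end{proof}

Let $\cH_B$ be the RKHS of $T_B$, with norm $\norm{\cdot}_B$. Its elements are functions of $x_B$, and $\sup|v|\le\norm{v}_B$. It contains every polynomial in $x_B$. Indeed, in one variable $T(0,x)=1-x$ and $T(1,x)=x$, and $\int\varphi(u)T(u,x)\,du$ has second derivative $-2\varphi$. So $\cH_B$ is dense in $L^2(X_B)$ for every law of $X$. Lemma~\ref{lem:poisson} gives
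\begin{equation}\label{eq:embed}
\norm{v}_\beta\le e\,(\beta^B)^{-1/2}\norm{v}_B\qquad\text{whenever }\norm{\beta}_1\le2 .
\end{equation}

\section{Ridge versus Logarithm: Why the Choice Matters}\label{sec:why}

\subsection{The landscape of the ridge objective}
Let $J(\beta;t)$ be the population version of \eqref{eq:ridge}. Up to a factor of two, the objective in the next theorem is the one studied in \cite{RLJ21}. The proof is in Appendix~\ref{app:ridge}.

\begin{theorem}[Failure of the ridge objective]\label{thm:ridge}
Let $(X,Y)$ be as in Example~\ref{ex:intro}. For each $M>0$ there is $t_M>0$ with the following property. For all $0<t\le t_M$ and all $\gamma\ge0$, the function $J(\beta;t)+\gamma\norm{\beta}_1$ has a local minimizer on $\{\beta\ge0:\norm{\beta}_1\le M\}$ at which $\beta_8=0$.
\end{theorem}

\begin{remark}
Fitting the jump in $X_0$ makes the RKHS norm large, and a large norm makes every other weight expensive. The weights of $X_1,\dots,X_7$ then shrink to order $t^{1/4}$ or less. This is enough to fit their main effects, but their product is too small to reveal $X_8$. Decreasing the ridge does not help. So the assumption on partner weights in \cite{RLJ25} cannot simply be dropped.
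\end{remark}

\subsection{The gradient of the logarithmic objective}
Fix $\beta\in\cB$. Put $A=K_\beta/n$ and $\alpha_t=(A+t)^{-1}y$. The minimizer in \eqref{eq:ridge} and its vector of residuals are
\[
f_t(x)=f_{\beta,t}(x)=\Eh[\alpha_tK_\beta(X,x)],\qquad r_t=t\alpha_t .
\]
With $\odot$ denoting the entrywise product, define the nonnegative quantities
\[
g_0(t)=\ip{\alpha_t}{A\alpha_t},\qquad g_l(t)=\ip{\alpha_t}{(A\odot T_l)\alpha_t},\qquad G_j=\int_{1/n}^\infty g_j(t)\,dt\quad(0\le j\le p).
\]
The spectral theorem gives
\begin{equation}\label{eq:basic}
\norm{f_t}_\beta^2=g_0(t)\le\frac1t,\qquad \Eh[r_tf_t]\ge0,\qquad G_0=\ip{y}{A(A+\tfrac1n)^{-1}y}\le1 .
\end{equation}
It also shows that $\Eh r_t^2$ is nondecreasing in $t$.

For $a\ge0$ we have $\int_{1/n}^\infty\{(a+t)^{-1}-(1+t)^{-1}\}\,dt=\log(1+n)-\log(1+na)$. Hence, up to a term that does not depend on $\beta$,
\[
F_n(\beta)=\int_{1/n}^\infty\ip{y}{\{(A+t)^{-1}-(1+t)^{-1}\}y}\,dt .
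\]
Since $\partial_lA=A\odot T_l-A$, differentiation gives
\begin{equation}\label{eq:grad}
\partial_lF_n(\beta)=G_0-G_l .
\end{equation}

\begin{definition}
A point $\beta\in\cB$ is \emph{nearly stationary} if $\nabla F_n(\beta)^\top(\beta'-\beta)\ge-1$ for all $\beta'\in\cB$.
\end{definition}

Every stationary point is nearly stationary. The next result says that at such a point the total gain $G_l$ of each coordinate is at most logarithmic.

\begin{proposition}\label{prop:price}
At every nearly stationary point, $G_l\le\Lambda$ for all $l\in[p]$.
\end{proposition}

\begin{proof}
Take $\beta'=\one/p+e_l$. By \eqref{eq:grad} and \eqref{eq:basic},
\[
G_l\le1+G_0+\sum_{j=1}^p(\beta_j-1/p)(G_j-G_0)\le2+\sum_{j=1}^p\beta_jG_j .
\]
The cuts divide the cube into cells. Define
\begin{equation}\label{eq:Q}
Q_t(\Pi)=\sum_{\text{cells }\mathcal C}\big(\Eh[\alpha_t1_{\mathcal C}(X)]\big)^2\le\Eh\alpha_t^2 .
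\end{equation}
Lemma~\ref{lem:poisson} gives $\E Q_t=g_0(t)$ and $\E[N_jQ_t]=\beta_jg_j(t)$, where the expectation is over $\Pi$. Hence, for $m=\lceil\log n\rceil$,
\[
\sum_{j=1}^p\beta_jg_j(t)=\E[NQ_t]\le m\,g_0(t)+\E[N1\{N>m\}]\;\Eh\alpha_t^2 .
\]
The variable $N$ is Poisson with mean at most $2$. So $\E[N1\{N>m\}]\le2\Prob(N\ge m)\le2e^{2(e-1)-m}\le63/n$. Also $\int_{1/n}^\infty\Eh\alpha_t^2\,dt=\ip{y}{(A+1/n)^{-1}y}\le n$. Integrating over $t$ gives $\sum_j\beta_jG_j\le m+63$.
\end{proof}

\subsection{What the gradient controls}
The quantity $g_l(t)$ bounds two different things. It bounds the correlation of the residual with functions that involve $X_l$, which extends the main observation of \cite{RLJ21}. It also bounds the extent to which the fit uses $X_l$. To state the second bound, define the mixed difference
\[
\delta_Bf(x,x')=\sum_{E\subseteq B}(-1)^{|E|}f(x^E),
\]
where $x^E$ agrees with $x'$ on $E$ and with $x$ elsewhere.

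\begin{lemma}\label{lem:two}
Let $\beta\in\cB$, $t>0$ and $l\in B\subseteq[p]$. Then for every $v\in\cH_B$,
\begin{align}
|\Eh[r_tv]|&\le e\,t\,\norm{v}_B\sqrt{g_l(t)/\beta^{B\setminus l}},\label{eq:cover}\\
\sup|\delta_Bf_t|&\le2^{|B|}\beta_l\sqrt{\beta^{B\setminus l}\,g_l(t)} .\label{eq:use}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:poisson} and the Schur product theorem give $K_\beta T_l\succeq e^{-2}\beta^{B\setminus l}T_B$. By the reproducing property,
\[
(\Eh[\alpha_tv])^2\le\norm{v}_B^2\,\ip{\alpha_t}{T_B\alpha_t/n}\le e^2\norm{v}_B^2\,g_l(t)/\beta^{B\setminus l}.
\]
This is \eqref{eq:cover}.

Next write $f_t=\E f_\Pi$, where $f_\Pi(x)=\Eh[\alpha_tK_\Pi(X,x)]$. By \eqref{eq:Q}, $|f_\Pi|\le\sqrt{Q_t}$. The function $\delta_Bf_\Pi$ vanishes outside the event $\Omega$ that every line in $B$ has a cut. We have $\Prob(\Omega)\le\beta^B$ and $1_\Omega\le N_l$. By the Cauchy--Schwarz inequality,
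\[
|\delta_Bf_t|\le2^{|B|}\,\E\big[1_\Omega\sqrt{Q_t}\big]\le2^{|B|}\sqrt{\beta^B\,\E[N_lQ_t]}=2^{|B|}\sqrt{\beta^B\beta_l\,g_l(t)} .\qedhere
\]
\end{proof}

\begin{remark}
The product $\beta^{B\setminus l}$ appears in the denominator of \eqref{eq:cover} and in the numerator of \eqref{eq:use}. At a ridge $t$ comparable to this product, it cancels. The logarithmic objective contains all ridge values, so this value is always available. A single ridge regression does not offer that choice.
\end{remark}

The first bound yields an oracle inequality that needs no assumption on the data.

\begin{proposition}\label{prop:oracle}
Let $\beta$ be nearly stationary. Let $v=\sum_Bv_B$ be a finite sum with $v_B\in\cH_B$, and choose an index $l_B\in B$ for each $B$. Then for every $t\ge1/n$,
\[
\Eh(Y-f_t)^2\le\Eh(Y-v)^2+4e\sum_B\norm{v_B}_B\sqrt{\Lambda t/\beta^{B\setminus l_B}} .
\]
\end{proposition}

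\begin{proof}
Let $u\in[t,2t]$. Expanding $(Y-v)^2=(r_u-(v-f_u))^2$ and using $\Eh[r_uf_u]\ge0$, we get
\[
\Eh r_t^2\le\Eh r_u^2\le\Eh(Y-v)^2+2\Eh[r_uv].
\]
Apply \eqref{eq:cover} to each $v_B$ and average over $u$. By Proposition~\ref{prop:price} and Jensen's inequality, $t^{-1}\int_t^{2t}u\sqrt{g_l(u)}\,du\le2\sqrt{\Lambda t}$.
\end{proof}

\section{Guarantees in Finite Samples}\label{sec:guarantees}

\subsection{Setup and algorithm}
We assume that $\E[Y\mid X]=f^*(X_S)$ for a measurable function $f^*$ and a set $S$ of size $s\ge1$. Let $\beta^{(l)}$ denote $\beta$ with coordinate $l$ set to zero.

\begin{algorithm}\label{alg}
The input is the data and a threshold $\tau>0$.
\begin{enumerate}
\item Find any nearly stationary point $\beta$ of \eqref{eq:log}.
\item Return the predictor $\hat f=[f_{\beta,\eps}]$ and the set $\hat S=\{l:J_n(\beta^{(l)};\eps)-J_n(\beta;\eps)>\tau\}$.
\end{enumerate}
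\end{algorithm}

The first step takes $O(n^2\log n)$ gradient evaluations from any starting point (Appendix~\ref{app:comp}). The second is a leave-one-covariate-out comparison, as in \cite{LGRTW18}. The total running time is polynomial in $n$ and linear in $p$.

The next lemma is the only probabilistic input to the recovery results. It is proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Fix a family of at most $np$ measurable functions $v$ with $|v|\le R$, where $R\ge1$. With probability at least $1-1/(np)$, the following bounds hold for every $v$ in the family, every $\beta\ge0$ with $\norm{\beta}_1\le2$, and every $f\in\cH_\beta$:
\begin{align*}
|(\Eh-\E)(Y-[f])^2|&\le C\eps(1+\norm{f}_\beta),\\
|(\Eh-\E)[(Y-f)v]|&\le CR\eps(1+\norm{f}_\beta),\\
|(\Eh-\E)(Y-v)^2|&\le CR^2\eps .
\end{align*}
\end{lemma}

\subsection{Interactions of any order}
Here we adopt the functional ANOVA setting of \cite{RLJ21}: each $X_l$ with $l\in S$ is independent of $X_{-l}$. The marginal laws, and the dependence among the noise variables, are arbitrary.

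\begin{definition}\label{def:leap}
Let $a\in(0,1]$, $R\ge1$ and $D\ge1$. A nonempty set $B\subseteq S$ with $|B|\le D$ is an \emph{$(a,R,D)$-term} if some $v\in\cH_B$ satisfies
\[
\norm{v}_B\le R,\qquad \E v^2\le1,\qquad \E[f^*v]\ge a,\qquad \E[v\mid X_{-l}]=0\ \text{ for all }l\in B .
\]
The signal has \emph{leap at most $k$}, with parameters $(a,R,D)$, if $S$ is a union of such terms $B_1,B_2,\dots$ with $|B_i\setminus\bigcup_{j<i}B_j|\le k$ for every $i$.
\end{definition}

This is a quantitative form of the leap of \cite{ABM23}. Suppose that the ANOVA component $f^*_B$ is nonzero. Take a polynomial that is positively correlated with it, center the polynomial in each coordinate of $B$, and normalize. This shows that $B$ is a term for some $(a,R)$. So \emph{every} bounded function that depends on all of $X_S$ has a leap $k\le s$, with parameters that depend only on the law of $(X_S,Y)$. The hierarchical models of \cite{RLJ21} have leap one.

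\begin{theorem}[Arbitrary interactions]\label{thm:leap}
Suppose that $X_l$ is independent of $X_{-l}$ for each $l\in S$, and that the signal has leap at most $k$ with parameters $(a,R,D)$. Put
\[
\theta=\frac{a^2}{44\cdot2^DR\Lambda},\qquad\text{and assume}\qquad n\ge C\,\theta^{-(D+3)}\,p^{k-1}\log(np).
\]
Then, with probability at least $1-1/(np)$, every nearly stationary point of \eqref{eq:log} satisfies $\beta_l\ge\theta$ for all $l\in S$.
\end{theorem}

\begin{remark}
At most $2/\theta$ coordinates have weight $\theta$ or more, so the weights reduce $p$ variables to a short list containing $S$. The sparsity enters the bound only through $a$ and $D$, so it may grow with $n$. For a fixed signal of leap one, $n\ge C'\log p\,(\log\log p)^{D+3}$ suffices, where $C'$ depends on the signal. Order $\log p$ is necessary for any method \cite{CD12}. Compared with \cite{ZDDF25}, the theorem allows nonpolynomial signals, general marginals and dependent noise variables. It uses one data set, replaces $p^\delta$ by logarithms, and does not depend on the optimizer. It does require a bounded response.
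\end{remark}

For $k\ge2$ the power of $p$ cannot be lowered. The proof is in Appendix~\ref{app:sharp}.

\begin{theorem}[The exponent is exact]\label{thm:sharp}
For each $k\ge2$ there is $c_k>0$ such that the following holds for all large $p$. Let $X$ be uniform on $\{0,1\}^p$, and let $Y=\frac12+a\chi_S$ with $|S|=k$ and $a=c_k/\sqrt{\log p}$. If $500\log p\le n\le p^{k-1}$, then with probability at least $0.9$ the point $\one/p$ is a strict local minimizer of \eqref{eq:log}.
\end{theorem}

In this example $S$ is an $(a,2^{k/2},k)$-term. By Theorem~\ref{thm:leap}, no stationary point misses a variable once $n\ge p^{k-1}(\log p)^{C_k}$. The two theorems therefore locate the transition up to logarithmic factors. This is a property of the landscape and not an information-theoretic limit, since exhaustive search needs only polylogarithmically many samples.

\subsection{Dependent covariates}
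We now drop all independence assumptions. The hierarchy condition must then involve the design, because dependence can create or cancel main effects.

\begin{definition}\label{def:stair}
Let $\Delta\in(0,1]$ and $R\ge1$. The pair $(X,f^*)$ is a \emph{$(\Delta,R)$-staircase} if the following holds for each $U\subsetneq S$, with $W=S\setminus U$. There is a function $v_U=\sum_{l\in W}v_{U,l}$ with $\sum_{l\in W}\norm{v_{U,l}}_{U\cup\{l\}}\le R$ and
\[
\E(f^*-v_U)^2+\Delta\le\E\Var(f^*\mid X_{W^c}) .
\]
\end{definition}

In words, a model that adds the missing variables one at a time must beat every model that omits them. Only subsets of $S$ are quantified over. The condition holds, for some $(\Delta,R)$, in each of the following cases.
\begin{itemize}
\item The vectors $X_S$ and $X_{S^c}$ are independent, and every $U\subsetneq S$ has an $l\in S$ with $\E[Y\mid X_U,X_l]\ne\E[Y\mid X_U]$. Here we approximate $\E[Y\mid X_U,X_l]$ by a polynomial. This is the assumption under which \cite{RLJ21} treat dependent signal variables, using frozen weights.
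\item The design is arbitrary, $f^*$ is additive, and $\E\Var(f^*\mid X_{-l})>0$ for each $l\in S$. Here we approximate $f^*$ itself.
\item The design is arbitrary, $S=[s]$, and $f^*=\sum_{j\le s}\varphi_j(X_1,\dots,X_j)$ has decaying effects, in the sense that $4\,\E(\sum_{i>j}\varphi_i)^2<\E\Var(\varphi_j\mid X_{-j})$ for each $j$. Here we approximate $\sum_{i\le j}\varphi_i$ with $j=\min W$, and use the triangle inequality.
\end{itemize}
No incoherence or restricted eigenvalue condition is needed.

\begin{theorem}[Dependent covariates]\label{thm:dep}
Suppose that $(X,f^*)$ is a $(\Delta,R)$-staircase. Put
\[
\theta=\Big(\frac{\Delta^2}{1000\,sR\Lambda}\Big)^{s!},\qquad\text{and assume}\qquad n\ge C\,\theta^{-5}\log(np).
\]
Then, with probability at least $1-1/(np)$, every nearly stationary point of \eqref{eq:log} satisfies $\beta_l\ge\theta$ for all $l\in S$.
\end{theorem}

\begin{remark}
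Forward selection can find a sufficient set of variables under a related condition, imposed on all small subsets of $[p]$ \cite{AC21}. What is new here is that recovery holds at every stationary point of one smooth objective.

Prediction is possible even with no hierarchy and no independence. Let $v=\sum_Bv_B$ with $1\le|B|\le k$ and $\sum_B\norm{v_B}_B\le R$, where $R\ge1$. Since $\beta^{B\setminus l}\ge p^{1-k}$, Proposition~\ref{prop:oracle} and Lemma~\ref{lem:conc} give
\[
\E([f_t]-f^*)^2\le\E(v-f^*)^2+CR\sqrt{\Lambda p^{k-1}t}+C\eps(R^2+t^{-1/2})\qquad(1/n\le t\le1)
\]
at every nearly stationary point. For fixed $R$ and a suitable $t$, the error terms vanish when $n\gg\Lambda p^{k-1}\log(np)$.
\end{remark}

\subsection{Exact selection and prediction}
A noise variable that is correlated with the signal may receive weight. The second step of Algorithm~\ref{alg} removes such variables. The proof of the next theorem is in Appendix~\ref{app:select}.

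\begin{theorem}[Selection]\label{thm:select}
Let $\theta\in(0,1]$ and $\eps\le1$. Let $v=\sum_Bv_B$ be a sum over sets $B\subseteq S$ with $|B|\le D$, where $\sum_B\norm{v_B}_B\le R$ and $R\ge1$. Put
\[
\mathcal E=\E(f^*-v)^2+C\big(R^2\theta^{-D}\eps+\sqrt\eps\big).
\]
With probability at least $1-1/(np)$, the following holds for every $\beta\in\cB$ with $\min_{l\in S}\beta_l\ge\theta$. The second step of Algorithm~\ref{alg} gives $\E(\hat f-f^*)^2\le\mathcal E$. It gives $\hat S=S$ whenever
\[
\mathcal E\le\tau<\min_{l\in S}\E\Var(f^*\mid X_{-l})-\mathcal E .
\]
\end{theorem}

\begin{corollary}
Fix the law of $(X_S,Y)$. Assume either the setting of Theorem~\ref{thm:leap} with leap $k$, or that of Theorem~\ref{thm:dep} with fixed $(\Delta,R)$, in which case put $k=1$. For each sufficiently small $\tau>0$ there is a constant $C'$, independent of $p$ and of the remaining features of the design, such that the following holds. If
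\[
n\ge C'p^{k-1}(\log n)^{C'}\log p,
\]
then with probability at least $1-2/(np)$, Algorithm~\ref{alg} returns $\hat S=S$ and $\E(\hat f-f^*)^2\le\tau$, whichever nearly stationary point it finds.
\end{corollary}

\begin{proof}
For $l\in S$, the quantity $\E\Var(f^*\mid X_{-l})$ is at least $a^2$ in the first setting and at least $\Delta$ in the second. Let $\tau$ be less than half of this bound. Choose a polynomial $v$ in $x_S$ with $\E(f^*-v)^2\le\tau/2$, and apply Theorem~\ref{thm:select} with $D=s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:leap}}
We may assume that each $B_i$ contains a new variable, so there are at most $p$ terms. Apply Lemma~\ref{lem:conc} to their functions $v$, and fix a nearly stationary point $\beta$.

We show by induction on $i$ that all weights in $B_i$ are at least $\theta$. Let $B=B_i$, let $v$ be its function, and let $l\in B$ belong to no earlier term. At most $k-1$ other members of $B$ are new, and each has weight at least $1/p$. The remaining members have weight at least $\theta$. Hence $\beta^{B\setminus l}\ge\theta^{D-1}p^{1-k}$. Define
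\[
t_0=\frac{a^2\beta^{B\setminus l}}{64e^2R^2\Lambda}\le1 .
\]
Since $\theta^4\le a^4/(R^4\Lambda)$, the assumption on $n$ gives $t_0\ge C_1R^2\eps^2/a^2$, where $C_1$ can be made as large as we wish. In particular $t_0\ge1/n$. By Proposition~\ref{prop:price}, some $t\in[t_0,2t_0]$ satisfies $g_l(t)\le\Lambda/t_0$.

\emph{The fit at ridge $t$ is correlated with $v$.} By \eqref{eq:cover},
\[
|\Eh[r_tv]|\le2eR\sqrt{\Lambda t_0/\beta^{B\setminus l}}=a/4 .
\]
By Lemma~\ref{lem:conc} and \eqref{eq:basic}, passing from $\Eh$ to $\E$ costs at most $2CR\eps t_0^{-1/2}\le a/4$. Since $\E[Yv]\ge a$, we obtain $\E[f_tv]\ge a/2$.

\emph{This forces $\beta_l$ to be large.} Fix any $x'\in[0,1]^p$. In $\delta_Bf_t(X,x')$, each summand with $E\ne\emptyset$ is a function of $X_{-j}$ for some $j\in B$. Such a function is orthogonal to $v$. Therefore, by \eqref{eq:use} and $\E|v|\le1$,
\[
\frac a2\le\E[f_tv]=\E\big[v(X)\,\delta_Bf_t(X,x')\big]\le2^D\beta_l\sqrt{\beta^{B\setminus l}\Lambda/t_0}=2^D\beta_l\,\frac{8eR\Lambda}{a}.
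\]
As $16e<44$, this gives $\beta_l\ge\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:dep}}
The assumption on $n$ implies $2^s\le n$, so we can apply Lemma~\ref{lem:conc} to all the functions $v_U$. Fix a nearly stationary point $\beta$. Put $\omega=\Delta^2/(1000sR\Lambda)$ and $\theta_j=\omega^{j!}$.

Suppose that $U\subsetneq S$ has size $j$ and that all its weights are at least $\theta_j$. We will find $l\in W=S\setminus U$ with $\beta_l\ge\theta_{j+1}$. Since $\theta_{j+1}\le\theta_j$, the theorem follows by induction from $U=\emptyset$. Define
\[
t_0=\frac{\Delta^2\theta_j^{\,j}}{512e^2R^2\Lambda}.
\]
Then $1\ge t_0\ge\omega^2\theta_j^{\,j}\ge\theta^3\ge1/n$. By Proposition~\ref{prop:price}, some $t\in[t_0,2t_0]$ satisfies $\sum_{l\in S}g_l(t)\le s\Lambda/t_0$.

\emph{The fit at ridge $t$ beats every function that omits $W$.} Apply Proposition~\ref{prop:oracle} to $v_U$, with $B=U\cup\{l\}$ and $l_B=l$. Clipping cannot increase the loss, so
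\[
\Eh(Y-[f_t])^2\le\Eh(Y-v_U)^2+4eR\sqrt{2\Lambda t_0/\theta_j^{\,j}}=\Eh(Y-v_U)^2+\Delta/4 .
\]
Passing to the population costs at most $C\eps(2\theta^{-3/2}+R^2)$. This is at most $\Delta/4$, because $\eps\le c\,\theta^{5/2}$ with $c$ small and $\theta\le\Delta^2/R$. Definition~\ref{def:stair} now gives
\begin{equation}\label{eq:beats}
\E(f^*-[f_t])^2\le\E\Var(f^*\mid X_{W^c})-\Delta/2 .
\end{equation}

\emph{This forces a weight in $W$ to be large.} Let $\tilde f$ be $[f_t]$ with the coordinates in $W$ set to zero, and let $d=\sup|[f_t]-\tilde f|$. Since $\tilde f$ is a function of $X_{W^c}$,
\[
\E\Var(f^*\mid X_{W^c})\le\E(f^*-\tilde f)^2\le\E(f^*-[f_t])^2+4d .
\]
By \eqref{eq:beats}, $d\ge\Delta/8$. On the other hand, we can change one coordinate at a time and apply \eqref{eq:use} with $B=\{l\}$. This gives
\[
d\le2\sum_{l\in W}\beta_l\sqrt{g_l(t)}\le2s\sqrt{\Lambda/t_0}\,\max_{l\in W}\beta_l .
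\]
Hence $\max_{l\in W}\beta_l\ge\Delta\sqrt{t_0/\Lambda}/(16s)\ge\omega\,\theta_j^{\,j/2}$. This is at least $\theta_{j+1}$, because $1+j\cdot j!/2\le(j+1)!$. \qed

\section{Discussion}

The Laplace kernel makes the gradient sensitive to nonlinear effects. To find interactions, an objective must also keep the weights of discovered variables large. A single ridge regression does not do this, and the average over the ridge path does. With that change, the leap gives the sample size beyond which no stationary point misses a relevant variable, and staircase signals can be recovered without independence.

Several questions remain. The exponent $s!$ in Theorem~\ref{thm:dep} comes from a crude recursion, and we do not know the true dependence on $s$. For dependent designs with no staircase, we prove consistent prediction in terms of the interaction order, but no lower bound on the weights. Theorem~\ref{thm:sharp} concerns \eqref{eq:log} only, and other smooth objectives may need fewer samples. Finally, it would be interesting to know whether the logarithm also improves the landscape when $\beta$ is replaced by a matrix and the goal is to find a subspace.

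\appendix

\section{Guide to the Appendix}
Appendix~\ref{app:conc} proves the uniform law of large numbers. Appendices~\ref{app:ridge} and~\ref{app:sharp} construct the local minima in Theorems~\ref{thm:ridge} and~\ref{thm:sharp}. Appendix~\ref{app:select} proves Theorem~\ref{thm:select}. Appendix~\ref{app:comp} bounds the cost of finding a nearly stationary point.

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Let $\sigma\in\{\pm1\}^n$ be uniform, and let $M$ be a nonzero positive semidefinite matrix. Then
\begin{equation}\label{eq:mgf}
\E\exp\Big(\frac{\sigma^\top M\sigma}{4\tr M}\Big)\le\sqrt2 .
\end{equation}
To see this, normalize so that $\tr M=1/4$, and let $z$ be a standard Gaussian vector. The left side equals $\E\exp(\sqrt2\,z^\top M^{1/2}\sigma)$. Averaging over $\sigma$ bounds it by $\E\exp(z^\top Mz)=\det(I-2M)^{-1/2}\le(1-2\tr M)^{-1/2}$.

Fix the sample. Configurations of $m$ cuts induce at most $(np)^m$ partitions of it, and each Gram matrix $K_\Pi$ has trace $n$. Let $Z_m$ be the maximum of $\sigma^\top K_\Pi\sigma$ over these partitions. By \eqref{eq:mgf} and Jensen's inequality, $\E Z_m\le4n(m\log(np)+1)$. If $\norm{\beta}_1\le2$, then $\Prob(N=m)\le2^m/m!$. Lemma~\ref{lem:poisson} therefore gives
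\[
\E\sup_\beta\sigma^\top K_\beta\sigma\le\sum_{m\ge0}\frac{2^m}{m!}\,\E Z_m\le Cn\log(np).
\]
Let $\mathcal G$ be the union of the unit balls of these spaces $\cH_\beta$. Its members are bounded by one. Its Rademacher complexity is $n^{-1}\E\sup_\beta(\sigma^\top K_\beta\sigma)^{1/2}\le C\eps$.

We use two standard facts \cite[Chapters 4 and 5]{Wai19}. First, consider a class bounded by $b$ with Rademacher complexity $\rho$. With probability at least $1-e^{-x}$, it satisfies $\sup|\Eh-\E|\le2\rho+b\sqrt{2x/n}$. Second, composition with $L$-Lipschitz maps that vanish at zero multiplies $\rho$ by at most $2L$.

Apply these facts to $\{fv:f\in\mathcal G\}$ for each $v$. Apply them also to $\{(Y-[f])^2-Y^2:f\in2^j\mathcal G\}$ for each $j\ge0$ with $2^j\le2\sqrt n$; here $L=4$ and $b=4$. Use Hoeffding's inequality for $Y^2$, $Yv$ and $(Y-v)^2$. Take $x=6\log(np)$ and a union bound. The second and third claims follow, the second by homogeneity in $f$. The first follows for $\norm{f}_\beta\le\sqrt n$, and it is trivial for larger norms. \qed

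\section{Proof of Theorem~\ref{thm:ridge}}\label{app:ridge}

Multiplying $Y$ by $9$ only rescales $\gamma$, so we drop the factor $1/9$. In this proof, constants may depend on $M$.

Let $\mathsf A$ be the integral operator of $e^{-\beta_0|x-x'|}$ on $L^2[0,1]$, and let $\norm{\cdot}_{\beta_0}$ be its RKHS norm. For $h\in L^2[0,1]$ and $w\ge0$, put
\[
\phi_h(w)=t\int h\,(w\mathsf A+t)^{-1}h,\qquad \nu_h(w)=-w\phi_h'(w).
\]
For $w>0$, $\phi_h(w)$ is the minimum over $g$ of $\int(h-g)^2+(t/w)\norm{g}_{\beta_0}^2$, and $\nu_h(w)$ is the second term at the minimizer. So $0\le\nu_h\le\phi_h$. Let $h_0=\sign(\cdot-\frac12)$, and define $w_B$ by \eqref{eq:eig} over the eight binary coordinates. Then
\[
J(\beta;t)=\phi_{h_0}(w_\emptyset)+\sum_{j=1}^7\phi_1(w_{\{j\}})+\phi_1(w_{[8]}).
\]
Let $\beta$ minimize the penalized objective on the face $\{\beta_8=0\}$. On this face the last term equals $1$. Put
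\[
\nu_j=\nu_1(w_{\{j\}}),\qquad \nu=\nu_{h_0}(w_\emptyset)+\sum_{j=1}^7\nu_j,\qquad \Theta=\nu+2\gamma .
\]

\emph{Step 1: $\Theta\ge c\sqrt t$.} We may assume that $\gamma\le\sqrt t$. Compare $\beta$ with the point whose first eight weights equal $M/8$. At that point the RKHS norm in $x_0$ is equivalent to the Sobolev $H^1$ norm. Approximating $h_0$ by a linear ramp of width $\sqrt t$ shows that the objective there is at most $1+C\sqrt t$. Hence the minimizer $g$ that defines $\phi_{h_0}(w_\emptyset)$ at $\beta$ satisfies $\int(h_0-g)^2\le C\sqrt t$.

Put $\ell=4C\sqrt t$, which is at most $1/2$ for small $t$. There are points $x\in[\frac12-\ell,\frac12]$ and $x'\in[\frac12,\frac12+\ell]$ with $g(x)\le-\frac12$ and $g(x')\ge\frac12$. By the reproducing property,
\[
1\le|g(x)-g(x')|^2\le2\beta_0|x-x'|\,\norm{g}_{\beta_0}^2\le4M\ell\,\norm{g}_{\beta_0}^2 .
\]
Thus $\nu\ge t\norm{g}_{\beta_0}^2\ge c\sqrt t$.

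\emph{Step 2: $q_j^2\le Ct/\Theta$ for $1\le j\le7$.} Suppose that $q_j>0$. Decreasing $\beta_j$ is feasible, so the derivative of the objective in $\beta_j$ is at most zero. We have
\[
\frac{\partial J}{\partial q_j}=\frac{\nu-\nu_j}{1-q_j}-\frac{\nu_j}{q_j},\qquad 0<\frac{dq_j}{d\beta_j}\le\frac12 .
\]
It follows that $\nu-\nu_j+2\gamma\le\nu_j/q_j$, and so $\Theta\le2\nu_j/q_j$. Moreover, $\norm{1}_{\beta_0}^2\le e^M$ by Lemma~\ref{lem:poisson}, and $w_{\{j\}}\ge2^{-6}q_j$. Hence $\nu_j\le\phi_1(w_{\{j\}})\le Ct/q_j$.

\emph{Step 3: the derivative in $\beta_8$.} Since $\phi_1'(0)\ge-1/t$, the derivative of the penalized objective in $\beta_8$ is at least
\[
\frac12\Big(\Theta-\frac{q_1\cdots q_7}{t}\Big)\ge\frac\Theta2\big(1-Ct^{5/2}\Theta^{-9/2}\big)\ge\frac\Theta2\big(1-Ct^{1/4}\big).
\]
This is positive for small $t$. By continuity it is positive near $\beta$. So setting the eighth weight of a nearby feasible point to zero does not increase the objective. The resulting point lies on the face, where $\beta$ is optimal. Hence $\beta$ is a local minimizer. \qed

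\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Evaluate everything at $\beta=\one/p$, and regard $\chi_l$ and $\chi_S$ as vectors in $\R^n$. For matrices $A\succeq0$ and $M$, let
\[
\cD_A[M]=\int_{1/n}^\infty(A+t)^{-1}M(A+t)^{-1}\,dt .
\]
This is the derivative of $\log(A+1/n)$ in the direction $M$, and it is monotone in $M$. Put $H_l(z)=\ip{z}{\cD_A[A\odot\chi_l\chi_l^\top]z}$, a nonnegative quadratic form in $z$. On binary data $T_l=(\one\one^\top+\chi_l\chi_l^\top)/2$. So \eqref{eq:grad} becomes $\partial_lF_n=(G_0-H_l(y))/2$. All weights are at their lower bound, so it suffices to show that $H_l(y)<G_0$ for every $l$.

Lemma~\ref{lem:poisson} gives $\norm{1}_\beta^2\le e$. Comparing with the constant function $1/2$, we get for large $p$
\[
G_0=\Eh Y^2-J_n(\beta;1/n)\ge(\tfrac12-a)^2-a^2-\frac e{4n}\ge\frac15 .
\]
Also $H_l(y)\le\frac12H_l(\one)+2a^2H_l(\chi_S)$. We bound these terms in two cases.

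\emph{Case 1: $z=\one$, or $z=\chi_S$ with $l\notin S$.} Let $q=(1-e^{-1/p})/2$, and let $A'$ be $A$ with $\beta_l$ set to zero. Put $A_0=(1-q)A'$ and $M=A'\odot\chi_l\chi_l^\top$. Then
\[
A=A_0+qM,\qquad A\odot\chi_l\chi_l^\top=(1-q)M+qA'\preceq M+2qA .
\]
The matrix logarithm is operator concave \cite[Chapter V]{Bha97}, so $\ip{z}{\cD_A[M]z}\le\ip{z}{\cD_{A_0}[M]z}$. Hence
\[
H_l(z)\le\ip{z}{\cD_{A_0}[M]z}+2q .
\]
The sign vector $\chi_l$ is independent of $(A',z)$. The first term on the right is a nonnegative quadratic form in $\chi_l$, with trace $\ip{z}{(A_0+1/n)^{-1}z}/n$. This trace is at most $1$. For $z=\one$ it is at most $2e/n$, because $A_0\succeq\one\one^\top/(2en)$. By \eqref{eq:mgf} and a union bound, with probability at least $1-3/p$,
\[
H_l(\one)\le\frac{16e\log p}{n}+2q\quad\text{for all }l,\qquad H_l(\chi_S)\le8\log p+2q\quad\text{for all }l\notin S .
\]

\emph{Case 2: $z=\chi_S$ with $l\in S$.} The matrix $\cD_A[A\odot\chi_l\chi_l^\top]$ does not depend on $S$. Its trace is at most $n\tr(A\odot\chi_l\chi_l^\top)=n$. There are $d=\binom{p-1}{k-1}$ sets $S'$ of size $k$ that contain $l$. The average of $H_l(\chi_{S'})$ over these sets is therefore at most the operator norm of $\Gamma=d^{-1}\sum_{S'}\chi_{S'}\chi_{S'}^\top$.

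This norm equals that of $\sum_{i\le n}u_iu_i^\top$, where $u_i\in\R^d$ lists the values $\chi_{S'}/\sqrt d$ at the $i$th observation. The $u_i$ are independent unit vectors with $\E u_iu_i^\top=I/d$. For such vectors, the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tro15} states that the expected norm is at most $(e-1)n/d+\log d$. Since $n\le p^{k-1}$, this is at most $C_k\log p$.

By symmetry, $\E H_l(\chi_{S'})$ is the same for every $S'$ containing $l$. So $\E H_l(\chi_S)\le C_k\log p$. By Markov's inequality, $\sum_{l\in S}H_l(\chi_S)\le20kC_k\log p$ with probability at least $0.95$.

Combining the cases and taking $c_k$ small, we obtain $H_l(y)\le8e/500+q+1/10<1/5$ for all $l$. For large $p$ this holds with probability at least $0.9$. \qed

\section{Proof of Theorem~\ref{thm:select}}\label{app:select}

Apply Lemma~\ref{lem:conc} to $v$, and put $\sigma_*^2=\E(Y-f^*)^2$. Let $\beta'\ge0$ satisfy $\norm{\beta'}_1\le2$. Since $\norm{f_{\beta',\eps}}_{\beta'}\le\eps^{-1/2}$,
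\begin{equation}\label{eq:lower}
J_n(\beta';\eps)\ge\Eh(Y-[f_{\beta',\eps}])^2\ge\sigma_*^2+\E([f_{\beta',\eps}]-f^*)^2-C\sqrt\eps .
\end{equation}
Suppose in addition that $\beta'_l\ge\theta$ for all $l\in S$. Then \eqref{eq:embed} gives $\norm{v}_{\beta'}\le eR\theta^{-D/2}$. Using $v$ as a competitor in \eqref{eq:ridge},
\begin{equation}\label{eq:upper}
J_n(\beta';\eps)\le\sigma_*^2+\E(v-f^*)^2+CR^2\theta^{-D}\eps .
\end{equation}
The two bounds at $\beta'=\beta$ give the claim about prediction.

If $l\notin S$, apply \eqref{eq:upper} to $\beta^{(l)}$ and \eqref{eq:lower} to $\beta$. This gives $J_n(\beta^{(l)};\eps)-J_n(\beta;\eps)\le\mathcal E$. If $l\in S$, apply \eqref{eq:lower} to $\beta^{(l)}$ and \eqref{eq:upper} to $\beta$. The fit at $\beta^{(l)}$ does not depend on $x_l$, so the difference is at least $\E\Var(f^*\mid X_{-l})-\mathcal E$. \qed

\section{Finding a Nearly Stationary Point}\label{app:comp}

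The entries of $\partial_lA$ and $\partial_l\partial_jA$ are at most $1/n$ in absolute value, so these matrices have norm at most one. Differentiating the integral for $F_n$ twice gives
\[
|\partial_l\partial_jF_n|\le\int_{1/n}^\infty(2t^{-3}+t^{-2})\,dt\le2n^2 .
\]
We use the Frank--Wolfe method, as analyzed for nonconvex problems in \cite{LJ16}. If $\beta$ is not nearly stationary, one of the $p+1$ vertices $\beta'$ of $\cB$ satisfies $\nabla F_n(\beta)^\top(\beta'-\beta)<-1$. Since $\norm{\beta'-\beta}_1\le2$, moving a fraction $1/(8n^2)$ of the way to $\beta'$ decreases $F_n$ by at least $1/(16n^2)$. As $-\log(1+n)\le F_n\le0$, at most $16n^2\log(1+n)$ such steps can occur.

The matrix $\int_{1/n}^\infty\alpha_t\alpha_t^\top dt$ has a closed form in the eigenbasis of $A$. So each gradient takes one eigendecomposition and $O(n^3+n^2p)$ further operations.

\end{document}
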